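\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{teo}[lm]{Theorem}
\newtheorem{coro}[lm]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}
\numberwithin{equation}{section}

\title[Fractional Hardy inequality by counting steps]{The fractional Hardy inequality in convex sets,\\ by counting steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of the Brasco--Cinti fractional Hardy inequality in convex sets, for all $1<p<\infty$ and $0<s<1$, with an explicit constant of the form $\mathcal{C}(N,p)/(s\,(1-s))$. We first prove a Hardy inequality for a single difference $u(x+h)-u(x)$, in which the distance from the boundary is replaced by the number of steps $h$ needed to leave the set. Then we integrate in $h$.
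\end{abstract}

\maketitle
\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{The classical inequality}
For an open convex set $K\subsetneq\mathbb{R}^N$ and $x\in K$, let
\[
d_K(x)=\min_{y\in\partial K}|x-y|.
\]
If $1<p<\infty$, the {\it Hardy inequality} in $K$ reads
\begin{equation}
\label{local}
\left(\frac{p-1}{p}\right)^p\int_K\frac{|u|^p}{d_K^p}\,dx\le\int_K|\nabla u|^p\,dx,\qquad\mbox{ for every }u\in C^\infty_0(K),
\end{equation}
and the constant cannot be improved, see \cite[Theorem 11]{MMP}.

Our model is the usual proof for $K=(0,+\infty)$. Set $v=|u|/x$ and $w=|u|\,v^{p-1}$. Differentiating $w$ gives
\begin{equation}
\label{model}
(p-1)\,v^p+w'\le p\,v^{p-1}\,|u'|.
\end{equation}
The term $w'$ has zero integral, and H\"older's inequality then yields \eqref{local}. Elliott \cite{El} proved Hardy's inequality for sequences in the same way, with a telescoping term in place of $w'$ (see also \cite[Theorem 326]{HLP}).

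\subsection{Main result}
We show that Elliott's computation also proves the following theorem of Brasco and Cinti \cite[Theorem 1.1]{BC}. The value of $\mathcal{C}$ is the one produced by our argument.

\begin{teo}[Brasco--Cinti]
\label{teo:main}
Let $N\ge 1$, $1<p<\infty$, $0<s<1$, and let $K\subsetneq\mathbb{R}^N$ be open and convex. Every $u\in C^\infty_0(K)$ satisfies
\begin{equation}
\label{main}
\frac{\mathcal{C}}{s\,(1-s)}\int_K\frac{|u|^p}{d_K^{s\,p}}\,dx\le\iint_{\mathbb{R}^N\times\mathbb{R}^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+s\,p}}\,dx\,dy,
\end{equation}
where
\begin{equation}
\label{constant}
\mathcal{C}=\frac{\alpha_{N,p}}{2^{p+1}}\left(\frac{p-1}{p}\right)^p,\qquad
\alpha_{N,p}=\frac{1}{p}\int_{\mathbb{S}^{N-1}}|\langle\omega,\mathbf{e}_1\rangle|^p\,d\mathcal{H}^{N-1}(\omega).
\end{equation}
\end{teo}

\begin{oss}[Dependence on $s$ and $N$]
The factor $1/(s\,(1-s))$ has the optimal order at both ends of $(0,1)$, and no admissible $\mathcal{C}$ can exceed $\alpha_{N,p}\,((p-1)/p)^p$, see \cite[Remarks 1.2 and 1.3]{BC}. Hence \eqref{constant} is within a factor $2^{p+1}$ of the best value, in every dimension. It is also at least as large as the constant found in \cite{BC}, see Remark \ref{oss:constant}.
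\end{oss}

\subsection{Method of proof}
We write $y=x+h$ in \eqref{main} and freeze $h$. Let $n_h(x)$ be the number of steps after which the progression $x,\,x+h,\,x+2\,h,\dots$ first leaves $K$. Each step taken from a point of $K$ lowers $n_h$ by one, and this is all that Elliott's computation requires. It gives
\[
\left(\frac{p-1}{p}\right)^p\int_K\frac{|u|^p}{n_h^p}\,dx\le\int_{\mathbb{R}^N}|u(x+h)-u(x)|^p\,dx,
\]
an inequality which involves neither $s$ nor convexity.

We then integrate against $|h|^{-N-s\,p}\,dh$, bounding $n_h(x)$ by means of a supporting hyperplane. In the resulting integral, the steps shorter than $d_K(x)$ contribute $1/(1-s)$ and the longer ones contribute $1/s$. All values of $s$ and $p$ are treated together, and so are bounded and unbounded sets. The only inequalities we take for granted are those of Young and H\"older.

\begin{oss}[Comparison with known proofs]
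The proof in \cite{BC} shows that $d_K^s$ is a weak supersolution for the fractional $p-$Laplacian, starting from the half-space solution of \cite{IMS}. It then derives a logarithmic estimate from a refined Picone inequality, \cite[Lemma A.5]{BC}. A second argument, going back to \cite{CS}, is needed for small $s$.

Theorem \ref{teo:main} can also be deduced from the work on sharp constants. On the half-line the sharp constant is
\[
\Lambda_{s,p}=2\int_0^1\frac{\big|1-t^{s-\frac1p}\big|^p}{(1-t)^{1+s\,p}}\,dt+\frac{2}{s\,p},
\]
see \cite{BD,FS,BBZ}. Convex sets are reached by decomposing the seminorm along lines, as Loss and Sloane do in \cite{LS}, or by building supersolutions, as Bianchi, Brasco and Zagati do in \cite{BBZ}. The shortest route of this kind known to us obtains the one-dimensional inequality from dilations and the triangle inequality, see Kijaczko \cite{Ki} and Jin and Tang \cite[Lemma 2.1]{JT}. To get \eqref{main} from there, one still has to add the interaction with the complement, decompose along lines, average over directions, and bound $s\,(1-s)\,\Lambda_{s,p}$ from below. The last step needs both terms of $\Lambda_{s,p}$, since the first vanishes at $s\,p=1$ and the second stays bounded as $s\nearrow1$. Of these four steps, we keep only the average over directions. On the other hand, those methods give the sharp constant for each fixed $s\ge 1/p$, and ours does not.
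\end{oss}

\begin{oss}[Borrowed ideas]
Along each progression, Proposition \ref{prop:step} below is Hardy's inequality for sequences, and the algebra in its proof is Elliott's. Averaging directional Hardy inequalities is Davies' method \cite[Section 1.5]{Da}, carried over to fractional seminorms in \cite{LS}. Repeating a jump until it leaves the domain is a known way to prove nonlocal Poincar\'e inequalities, see for instance Foss \cite{Fo}. The integral \eqref{radial} is the usual normalizing factor of real interpolation, see Milman \cite{Mi}. Our contribution is to combine these ideas into a proof of \eqref{main}.
\end{oss}

\subsection{Plan of the paper}
In Section \ref{sec:2} we define $n_h$ and estimate it in a convex set. Section \ref{sec:3} proves the inequality for a fixed $h$, and Section \ref{sec:4} integrates it. Two consequences are recorded in Section \ref{sec:5}.

\section{Preliminaries}
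\label{sec:2}

\subsection{Notations}
We write $t_+=\max\{t,0\}$ and agree that $\inf\emptyset=\infty$ and $1/\infty=0$. Functions in $C_0^\infty(K)$ are extended by zero. Given an open set $K\subset\mathbb{R}^N$ and $x,h\in\mathbb{R}^N$, the {\it exit time} is
\[
n_h(x)=\inf\big\{k\in\{0,1,2,\dots\}\,:\,x+k\,h\notin K\big\}.
\]
Thus $n_h\ge1$ in $K$ and $n_h=0$ outside. The sets $\{(x,h):n_h(x)>k\}$ are open, so $n_h(x)$ is a Borel function of $(x,h)$.

\subsection{The exit time from a convex set}
Convexity is used only in the next lemma.

\begin{lm}
\label{lm:exit}
Let $K\subsetneq\mathbb{R}^N$ be open and convex, and let $x\in K$. There is a unit vector $\nu$ such that
\[
\frac{1}{n_{\varrho\,\omega}(x)}\ge\frac{\langle\omega,\nu\rangle_+}{2}\,\min\left\{1,\frac{\varrho}{d_K(x)}\right\},\qquad\mbox{ for every }\varrho>0,\ \omega\in\mathbb{S}^{N-1}.
\]
\end{lm}

\begin{proof}
Let $\nu$ be the outer unit normal of a hyperplane supporting $K$ at a boundary point nearest to $x$. Then $\langle y-x,\nu\rangle\le d_K(x)$ for all $y\in K$. We may assume $\langle\omega,\nu\rangle>0$. Since $x+k\,\varrho\,\omega\in K$ forces $k\,\varrho\,\langle\omega,\nu\rangle\le d_K(x)$, we get
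\[
n_{\varrho\,\omega}(x)\le1+\frac{d_K(x)}{\varrho\,\langle\omega,\nu\rangle}\le\frac{2}{\langle\omega,\nu\rangle}\,\max\left\{1,\frac{d_K(x)}{\varrho}\right\}.\qedhere
\]
\end{proof}

\section{Hardy inequality for a single step}
\label{sec:3}

\begin{prop}
\label{prop:step}
Let $1<p<\infty$ and let $K\subset\mathbb{R}^N$ be open. For all $h\in\mathbb{R}^N$ and $u\in C^\infty_0(K)$,
\begin{equation}
\label{step}
\left(\frac{p-1}{p}\right)^p\int_K\frac{|u|^p}{n_h^p}\,dx\le\int_{\mathbb{R}^N}|u(x+h)-u(x)|^p\,dx.
\end{equation}
\end{prop}

\begin{proof}
Set $v=|u|/n_h$ in $K$ and $v=0$ outside, and let $w=|u|\,v^{p-1}$. Since $0\le v\le|u|$, both functions are bounded and compactly supported. We claim the following analogue of \eqref{model}: for every $x\in\mathbb{R}^N$,
\begin{equation}
\label{pointwise}
(p-1)\,v(x)^p+w(x)-w(x+h)\le p\,v(x)^{p-1}\,|u(x+h)-u(x)|.
\end{equation}
If $v(x)=0$, this just says $w(x+h)\ge0$. Otherwise $n=n_h(x)$ is a positive integer and $n_h(x+h)=n-1$. With $a=v(x)$ and $b=v(x+h)$, we thus have
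\[
|u(x)|=n\,a\qquad\mbox{ and }\qquad|u(x+h)|=(n-1)\,b,
\]
where for $n=1$ the second identity holds because $x+h\notin K$. By Young's inequality $p\,a^{p-1}\,b\le(p-1)\,a^p+b^p$,
\[
\begin{split}
p\,a^{p-1}\,|u(x+h)-u(x)|&\ge p\,n\,a^p-(n-1)\,p\,a^{p-1}\,b\\
&\ge(p-1)\,a^p+n\,a^p-(n-1)\,b^p.
\end{split}
\]
This is \eqref{pointwise}, because $w(x)=n\,a^p$ and $w(x+h)=(n-1)\,b^p$.

Now integrate \eqref{pointwise} over $\mathbb{R}^N$. The two terms containing $w$ cancel, and H\"older's inequality gives
\[
(p-1)\,\|v\|_{L^p}^p\le p\,\|v\|_{L^p}^{p-1}\,\|u(\cdot+h)-u\|_{L^p}.
\]
As $\|v\|_{L^p}$ is finite, \eqref{step} follows.
\end{proof}

\section{Proof of Theorem \ref{teo:main}}
\label{sec:4}

Multiply \eqref{step} by $|h|^{-N-s\,p}$ and integrate in $h$. By Tonelli's theorem,
\begin{equation}
\label{integrated}
\left(\frac{p-1}{p}\right)^p\int_K|u(x)|^p\left(\int_{\mathbb{R}^N}\frac{dh}{n_h(x)^p\,|h|^{N+s\,p}}\right)dx\le\iint_{\mathbb{R}^N\times\mathbb{R}^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+s\,p}}\,dx\,dy.
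\end{equation}
Fix $x\in K$ and put $\delta=d_K(x)$. We estimate the inner integral by Lemma \ref{lm:exit}, in polar coordinates $h=\varrho\,\omega$. The angular factor is
\[
\frac{1}{2^p}\int_{\mathbb{S}^{N-1}}\langle\omega,\nu\rangle_+^p\,d\mathcal{H}^{N-1}(\omega)=\frac{p\,\alpha_{N,p}}{2^{p+1}},
\]
and the radial factor is
\begin{equation}
\label{radial}
\int_0^{\infty}\min\left\{1,\frac{\varrho}{\delta}\right\}^p\frac{d\varrho}{\varrho^{1+s\,p}}=\left(\frac{1}{p\,(1-s)}+\frac{1}{p\,s}\right)\frac{1}{\delta^{s\,p}}=\frac{1}{p\,s\,(1-s)}\,\frac{1}{\delta^{s\,p}}.
\end{equation}
Therefore
\[
\int_{\mathbb{R}^N}\frac{dh}{n_h(x)^p\,|h|^{N+s\,p}}\ge\frac{\alpha_{N,p}}{2^{p+1}}\,\frac{1}{s\,(1-s)}\,\frac{1}{d_K(x)^{s\,p}}.
\]
Inserting this in \eqref{integrated} proves \eqref{main}, with the constant \eqref{constant}.\qed

\begin{oss}
\label{oss:constant}
In the notation of \cite{BC}, the constant of \cite[Remark 4.1]{BC} is at most $A/2=2^{-p}\,C_1\,C_2/C_3$. Here $C_3>1$, and $C_1\le\alpha_{N,p}/2$ by Chebyshev's inequality on the sphere. Moreover, $C_2\le2^{-p-2}$ for $p>2$ and $C_2\le2^{-p-3}\,p\,(p-1)^2$ for $p\le2$. In both cases $C_2\le((p-1)/p)^p$, so that constant does not exceed \eqref{constant}.
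\end{oss}

\section{Some consequences}
\label{sec:5}

The specific form of the kernel was used only in \eqref{radial}. The same proof therefore covers every radial kernel.

\begin{coro}[Radial kernels]
Let $p$, $K$ and $\mathcal{C}$ be as in Theorem \ref{teo:main}. For a Borel function $J:(0,\infty)\to[0,\infty)$, set
\[
V(\delta)=p\int_0^\infty\min\left\{1,\frac{\varrho}{\delta}\right\}^p J(\varrho)\,\varrho^{N-1}\,d\varrho.
\]
Then every $u\in C^\infty_0(K)$ satisfies
\[
\mathcal{C}\int_K|u|^p\,V(d_K)\,dx\le\iint_{\mathbb{R}^N\times\mathbb{R}^N}|u(x)-u(y)|^p\,J(|x-y|)\,dx\,dy.
\]
\end{coro}

\begin{proof}
In Section \ref{sec:4}, multiply \eqref{step} by $J(|h|)$ instead. The angular factor is unchanged and the radial factor becomes $V(\delta)/p$.
\end{proof}

Up to normalization, the weight $V(|x|)$ appears in the work of Grzywny and Lenczewska \cite{GL} on Hardy inequalities with a point singularity, under a scaling assumption on $J$.

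Finally, we recover the eigenvalue bound of \cite[Corollary 5.1]{BC}, with the constant \eqref{constant}. Let $\lambda^s_{1,p}(K)$ be the infimum of the right-hand side of \eqref{main} over all $u\in C^\infty_0(K)$ with $\|u\|_{L^p}=1$.

\begin{coro}
In the setting of Theorem \ref{teo:main}, suppose that $R_K=\sup_K d_K$ is finite. Then
\[
\lambda^s_{1,p}(K)\ge\frac{\mathcal{C}}{s\,(1-s)\,R_K^{s\,p}}.
\]
\end{coro}

\begin{proof}
Use $d_K\le R_K$ in \eqref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBZ} F. Bianchi, L. Brasco, A. C. Zagati, On the sharp Hardy inequality in Sobolev-Slobodecki\u{\i} spaces, arXiv:2209.03012.

\bibitem{BD} K. Bogdan, B. Dyda, The best constant in a fractional Hardy inequality, Math. Nachr., {\bf 284} (2011), 629--638.

\bibitem{BC} L. Brasco, E. Cinti, On fractional Hardy inequalities in convex sets, Discrete Contin. Dyn. Syst., {\bf 38} (2018), 4019--4040; arXiv:1802.02354.

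\bibitem{CS} Z.-Q. Chen, R. Song, Hardy inequality for censored stable processes, Tohoku Math. J., {\bf 55} (2003), 439--450.

\bibitem{Da} E. B. Davies, {\it Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem{El} E. B. Elliott, A simple exposition of some recently proved facts as to convergency, J. London Math. Soc., {\bf 1} (1926), 93--96.

\bibitem{Fo} M. Foss, Nonlocal Poincar\'e inequalities for integral operators with integrable nonhomogeneous kernels, arXiv:1911.10292.

\bibitem{FS} R. L. Frank, R. Seiringer, Sharp fractional Hardy inequalities in half-spaces, arXiv:0906.1561.

\bibitem{GL} T. Grzywny, J. Lenczewska, Hardy inequalities and nonlocal capacity, arXiv:2410.10001.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood, G. P\'olya, {\it Inequalities}, Cambridge University Press, 1934.

\bibitem{IMS} A. Iannizzotto, S. Mosconi, M. Squassina, Global H\"older regularity for the fractional $p$-Laplacian, Rev. Mat. Iberoam., {\bf 32} (2016), 1353--1392.

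\bibitem{JT} Y. Jin, L. Tang, Sharp weighted fractional Hardy inequalities of Triebel--Lizorkin type on convex domains: the case $p\ge q$, arXiv:2612.40228.

\bibitem{Ki} M. Kijaczko, Reverse fractional Hardy inequalities and improvements of the classical weighted Hardy and Rellich inequalities, arXiv:2612.34420.

\bibitem{LS} M. Loss, C. Sloane, Hardy inequalities for fractional integrals on general domains, J. Funct. Anal., {\bf 259} (2010), 1369--1379.

\bibitem{MMP} M. Marcus, V. J. Mizel, Y. Pinchover, On the best constant for Hardy's inequality in $\mathbb{R}^n$, Trans. Amer. Math. Soc., {\bf 350} (1998), 3237--3255.

\bibitem{Mi} M. Milman, Notes on limits of Sobolev spaces and the continuity of interpolation scales, Trans. Amer. Math. Soc., {\bf 357} (2005), 3425--3442.

\end{thebibliography}

\end{document}
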